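\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ggen}{\Gamma_{\mathrm{gen}}}
\newcommand{\Gdet}{\Gamma_{\mathrm{det}}}
\newcommand{\Gsin}{\Gamma_{\mathrm{sin}}}
\newcommand{\Gind}{\Gamma_{\mathrm{ind}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdr}[1]{\medskip\noindent\textbf{#1}\ }

\title{Online Matching with Cancellations:\\ Optimal Integral Algorithms at Finite Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekbatani, Feng and Niazadeh found the optimal competitive ratio of edge-weighted online matching when an assignment can be cancelled for $f$ times its weight. Their algorithm is fractional, and its integral version is shown to reach the optimum only as capacities tend to infinity. We remove this limit for every $f>\frac{e-2}{2}$. Once all capacities are at least a finite number $b_0(f)$, a randomized integral algorithm has exactly the optimal ratio $-W_{-1}\big(\frac{-1}{e(1+f)}\big)$. Moreover, $b_0(f)=1$ for all $f$ above an absolute constant, so for large $f$ no capacity assumption is needed.

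For unit capacities and every $f\ge0$, we also give a simple algorithm with ratio $-W_{-1}\big(\frac{-2}{e^2(1+f)}\big)$. This is within an additive $0.57$ of optimal, and it beats every deterministic algorithm whenever $f>0$. We do not improve the known bounds for $f=0$.
\end{abstract}

\section{Introduction}

A seller who commits resources to requests as they arrive may later want a resource back for a better request. The buyback model \cite{BHK,CFMP} allows this at a price: the seller loses the value of the cancelled request and pays a further $f$ times that value. For a single resource, Ashwinkumar and Kleinberg \cite{AK} showed that the optimal randomized competitive ratio is
\[
\Gsin(f)=-W_{-1}\Big(\frac{-1}{e(1+f)}\Big),
\]
where $W_{-1}$ is the lower branch of the Lambert function. Ekbatani, Feng and Niazadeh \cite{EFN} extended the model to bipartite matching. They proved that the optimal ratios of fractional algorithms and of deterministic integral algorithms are, respectively,
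\[
\Ggen(f)=\begin{cases}\frac{e}{e-1-f}& f\le\frac{e-2}{2},\\[2pt] \Gsin(f)& f\ge\frac{e-2}{2},\end{cases}
\qquad
\Gdet(f)=\begin{cases}\frac{2}{1-f}& f\le\frac13,\\[2pt] 1+2f+2\sqrt{f(1+f)}& f\ge\frac13.\end{cases}
\]

Randomized integral algorithms lie between these two classes, and their power was left open. The gap is wide: $\Ggen$ grows like $\ln f$, while $\Gdet$ grows like $4f$. The rounding in \cite{EFN} loses a factor $1-(1+f)\,O(\sqrt{\log b/b})$ when capacities are at least $b$. It gives nothing for unit capacities and is not exact for any finite $b$.

\hdr{Problem statement \& model.}
Online nodes arrive one at a time and reveal their edge weights to a known set of offline nodes. Each arrival is assigned to one offline node or rejected, and making room at a full offline node requires a cancellation. The instance is fixed in advance. We ask:
\begin{quote}\itshape
(i) Can a randomized integral algorithm attain the fractional optimum $\Ggen(f)$ exactly?\\
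(ii) How close can it come with unit capacities, for an arbitrary $f$?
\end{quote}

\hdr{Our main contributions.} We prove one theorem for each question.

\smallskip
\textbf{(i) Exact optimality in the large buyback regime.}
\begin{theorem}\label{thm:exact}
For every $f>\frac{e-2}{2}$ there is an integer $b_0(f)$ with the following property. If all capacities are at least $b_0(f)$, then a randomized integral algorithm is $\Ggen(f)$-competitive, and no algorithm has a smaller ratio. There is an absolute constant $f_0$ such that $b_0(f)=1$ for all $f\ge f_0$.
\end{theorem}
Thus for $f\ge f_0$, unit-capacity matching is exactly as hard as selling one item. The values of $f_0$ and $b_0(f)$ given by the proof are very large, and we have not tried to optimize them. The next result covers moderate $f$.

\smallskip
\textbf{(ii) A small additive gap for every buyback factor.}
\begin{theorem}\label{thm:all}
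For every $f\ge0$ and arbitrary capacities, a randomized integral algorithm has competitive ratio at most
\[
\Gind(f)=-W_{-1}\Big(\frac{-2}{e^2(1+f)}\Big).
\]
\end{theorem}
Corollary~\ref{cor:compare} shows that $\Gind<\Ggen+0.57$ always, and that $\Gind<\Gdet$ for all $f>0$.

Another comparison comes from free disposal, the case $f=0$. There the best announced guarantee is $0.6\cdot\OPT$ \cite{FH}. Combining it with the weight rounding of \cite{AK} gives ratio $\frac53\Gsin(f)$; see Appendix~\ref{app:related}. Theorem~\ref{thm:all} improves on this for all $f\ge0.023$. Table~\ref{tab:ratios} lists some values.

\begin{table}[ht]\centering
\begin{tabular}{lrrrrr}\toprule
$f$ & $0.1$ & $0.5$ & $1$ & $4$ & $100$\\\midrule
Deterministic optimum $\Gdet$ \cite{EFN} & 2.22 & 3.73 & 5.83 & 17.94 & 402.00\\
$\frac53\Gsin$, from \cite{AK,FH} & 2.50 & 3.65 & 4.46 & 6.66 & 12.75\\
Theorem~\ref{thm:all} & 2.18 & 2.71 & 3.15 & 4.40 & 8.00\\
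Lower bound $\Ggen$ \cite{EFN} & 1.68 & 2.19 & 2.68 & 3.99 & 7.65\\\bottomrule
\end{tabular}
\caption{Competitive ratios of integral algorithms with unit capacities.}\label{tab:ratios}
\end{table}

The statement one would most like is that $\Ggen(f)$ is attainable with unit capacities for \emph{every} $f$. At $f=0$ this is the open problem of reaching $1-1/e$ for edge-weighted matching with free disposal. We neither prove nor refute it.

\hdr{Our techniques.} Both algorithms are primal-dual, with dual variables that depend only on the instance.

\smallskip\noindent\emph{Independent proposals.} In the warm-up, each arrival proposes to one random offline node. That node accepts if its current weight is in the bottom part of its own distribution. No two nodes ever compete, so correlations between nodes do not matter.

\smallskip\noindent\emph{Spare capacity and a quadratic surplus.} For $f>\frac{e-2}{2}$, the optimal fractional guarantee needs only part of each online node. Also, allocating an amount $x$ in one round leaves a surplus of order $x^2$ in the primal-dual analysis. An exact algorithm must keep its rounding loss below this surplus for every $x$, however small.

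\smallskip\noindent\emph{Schedules and windows.} Each unit of capacity gets a periodic reassignment schedule with a random phase. Following the schedules exactly causes collisions with constant probability. We instead let a unit be chosen, with small probability, anywhere in a window of length about $\sqrt x$. Its later schedule does not depend on when it is chosen. This yields negative dependence between units and makes overloads very rare.

\smallskip\noindent\emph{An $L^q$ dual variable.} The windows cause timing errors. We use the $L^q$ norm of a node's discounted future cancellation cost as its dual variable. H\"older's inequality then shows that a timing error $t$ costs only $O(t^2)$, whatever the distribution of weights.

\smallskip
Appendix~\ref{app:related} discusses related work and the origins of the ideas we borrow.

\section{Problem Formulation}\label{sec:model}

\hdr{General model.} Each offline node $j\in V$ has an integer capacity $s_j\ge1$. Online node $i\in U$ reveals weights $w_{ij}\ge0$ when it arrives. The algorithm may assign $i$ to one offline node, and may cancel earlier assignments to respect the capacities. Its \emph{profit} is the total weight of all assignments it makes, minus $1+f$ times the total weight of those it cancels.

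\hdr{Performance \& benchmark.} Let $\OPT$ be the maximum weight of a matching that respects the capacities. An algorithm is \emph{$\Gamma$-competitive} if its expected profit is at least $\OPT/\Gamma$ on every instance. By weak duality, it suffices to find $\alpha_i,\beta_j\ge0$ with
\begin{equation}\label{eq:dual}
\alpha_i+\beta_j\ge w_{ij}/\Gamma\quad\text{for all }i,j,
\qquad
\E[\text{profit}]\ge\sum_i\alpha_i+\sum_js_j\beta_j .
\end{equation}
Splitting an offline node into copies that share its capacity does not change $\OPT$. So if all capacities are at least $b$, we may assume that they lie in $[b,2b)$. In particular, we may always assume unit capacities.

\hdr{Water-filling.} Both algorithms divide an online node by the following standard lemma.
\begin{lemma}\label{lem:fill}
Let $d_j:[0,1]\to\mathbb R$ be finitely many continuous functions, and let $\alpha_0\ge0$. There are shares $\pi_j\ge0$ with $\sum_j\pi_j\le1$ and a level $\alpha\ge\alpha_0$ such that:
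\begin{itemize}[nosep]
\item $d_j(\pi_j)\le\alpha$ for all $j$, with equality if $\pi_j>0$;
\item $\sum_j\pi_j=1$ if $\alpha>\alpha_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Add a coordinate whose function is the constant $\alpha_0$. Map a point $\pi$ of the probability simplex to the Euclidean projection of $\pi+(d_j(\pi_j))_j$ onto the simplex. By Brouwer's theorem this map has a fixed point. A fixed point is supported on the coordinates that maximize $d_j(\pi_j)$. Let $\alpha$ be this maximum.
\end{proof}

\section{Warm-Up: Independent Proposals for All Buyback Factors}

\subsection{Algorithm description}
Assume unit capacities. Let $\tau=\Gind(f)-1$, so that $\tau\ge1$ and $2e^{\tau-1}=(1+f)(1+\tau)$. Define
\[
\psi(y)=\frac{e^{\min\{\tau y,\,\tau-1\}}}{1+\tau},\qquad
\Psi(y)=\int_0^y\psi,\qquad
a(y)=\min\{1,\tau(1-y)\}.
\]
Let $M_j$ be the weight currently held by $j$, or $0$ if $j$ is empty. The algorithm maintains
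\[
y_j(w)=\Pr[M_j\ge w],\qquad \beta_j=\int_0^\infty\Psi(y_j(w))\,dw,
\]
where the probability is over its own coins. The \emph{quantile} of $j$ is drawn uniformly from the interval $[\Pr(M_j<m),\Pr(M_j\le m)]$, where $m$ is the realized value of $M_j$. Unconditionally it is uniform on $[0,1]$.

\begin{algorithm}[Independent proposals]\label{alg:ind}
When $i$ arrives:
\begin{enumerate}[nosep]
\item Let $\beta_j(\pi)$ be the value of $\beta_j$ after adding $\pi\,a(y_j(w))/\tau$ to $y_j(w)$ for every $w\le w_{ij}$.
\item Apply Lemma~\ref{lem:fill} to $d_j(\pi)=\frac{w_{ij}}{1+\tau}-\beta_j(\pi)$ and $\alpha_0=0$. Call the level $\alpha_i$.
\item Using fresh randomness, pick at most one node, picking $j$ with probability $\pi_j$.
\item If its quantile is at most $1/\tau$ and $M_j<w_{ij}$, assign $i$ to $j$ and cancel the old assignment.
\end{enumerate}
\end{algorithm}
For $w\le w_{ij}$, the probability that $M_j<w$ and that the quantile is at most $1/\tau$ equals $a(y_j(w))/\tau$. For $w>w_{ij}$, the value $y_j(w)$ does not change. So Step~1 describes the true update.

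\subsection{Competitive ratio analysis}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
[\emph{Step i}] \emph{Dual feasibility.} After round $i$ we have $\alpha_i+\beta_j\ge w_{ij}/(1+\tau)$, and $\beta_j$ never decreases.

[\emph{Step ii}] \emph{Profit against the dual objective.} We first verify that, for $y\in[0,1]$,
\begin{equation}\label{eq:identity}
(1+f)a(y)-f=\psi(y)a(y)+\tau\Big(\frac1{1+\tau}-\Psi(y)\Big).
\end{equation}
For $y\le1-1/\tau$, both sides equal $1$. For larger $y$ we have $\psi=(1+f)/2$, and both sides are affine with slope $-\tau(1+f)$.

Fix $j$ and write $\pi=\pi_j$. Suppose $j$ is picked and its quantile is at most $1/\tau$. The profit then rises by at least $(1+f)(w_{ij}-M_j)^+-fw_{ij}$, whether or not $i$ is assigned. So the expected gain at $j$ is at least
\[
\int_0^{w_{ij}}\frac\pi\tau\big[(1+f)a(y_j(w))-f\big]\,dw .
\]
Fix $w\le w_{ij}$, and put $y=y_j(w)$, $a=a(y)$ and $y'=y+\pi a/\tau$. Since $\psi(y+t)\le e^{\tau t}\psi(y)$ and $(1-t)(e^t-1)\le t$,
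\[
(1-\pi)\big(\Psi(y')-\Psi(y)\big)\le(1-\pi a)\,\psi(y)\,\frac{e^{\pi a}-1}{\tau}\le\frac\pi\tau\,\psi(y)\,a .
\]
By \eqref{eq:identity}, the integrand is therefore at least $\Psi(y')-\Psi(y)+\pi\big(\frac1{1+\tau}-\Psi(y')\big)$. Integrating, the expected gain at $j$ is at least the increase of $\beta_j$ plus $\pi_jd_j(\pi_j)$. Lemma~\ref{lem:fill} gives $\sum_j\pi_jd_j(\pi_j)=\alpha_i$. Summing over the rounds proves \eqref{eq:dual}.
\end{proof}

\begin{corollary}\label{cor:compare}
(a) $\Gind<\Gdet$ for $f>0$. (b) $\Gind<\Ggen+0.57$ for $f\ge0$. (c) $\Gind<\frac53\Gsin$ for $f\ge0.023$.
\end{corollary}
\begin{proof}
(a) Put $g=\Gdet(f)$. We need $2e^{g-2}>(1+f)g$. For $f\le\frac13$, the right side is $2(g-1)$ and $g>2$. For $f\ge\frac13$, it is $(g+1)^2/4$ and $g\ge3$. The inequality holds in both cases.

(b) The difference $\Delta=\Gind-\Gsin$ solves $\Delta-\ln(1+\Delta/\Gsin)=1-\ln2$, so it decreases in $f$. At $f^*=\frac{e-2}2$ we have $\Gsin=2$ and $\Delta<0.55$. This settles $f\ge f^*$. For $f\le f^*$, we have $\Gind'=\Gind/((\Gind-1)(1+f))\ge1.2$ and $f^*-f=e/\Ggen-e/2$. Hence
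\[
\Gind-\Ggen\le2.55+0.6e-\big(1.2e/\Ggen+\Ggen\big)\le2.55+0.6e-2\sqrt{1.2e}<0.57 .
\]

(c) By the equation for $\Delta$, we have $\Delta<\frac23\Gsin$ exactly when $\Gsin>\frac32(1+\ln\frac56)=1.2265\ldots$. This holds for $f\ge0.023$.
\end{proof}

\section{An Optimal Competitive Randomized Integral Algorithm}

Fix $f>\frac{e-2}2$ and let $T=\Ggen(f)-1$. Then $T>1$ and $e^T=(1+f)(1+T)$. Assume that all capacities lie in $[b,2b)$, and call $v_{ij}=w_{ij}/(1+T)$ the \emph{value} of an edge. Making an assignment of value $v$ earns $(1+T)v$, and cancelling it costs $e^Tv$. The parameters are
\[
\eta=\frac{1+3T}4,\quad \rho=\frac2{1+T},\quad K=\frac{20T}{T-1},\quad \eps=(bT)^{-1/4},\quad q=1+\frac1{1+\ln^2b}.
\]
Let $q'=q/(q-1)=2+\ln^2b$. Note that $\frac34T<\eta<T$ and $1/\eta<\rho<1$.

We analyze the algorithm in two limits at once:
\[
\text{(A)}\ \ b=1,\ T\to\infty;\qquad\qquad\text{(B)}\ \ T\text{ fixed},\ b\to\infty .
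\]
The symbols $O(\cdot)$ and $o(\cdot)$ refer to these limits. They are uniform over instances, rounds and step lengths, and in (B) their constants may depend on $T$. In both limits $q'\sqrt\eps\to0$. We assume throughout that $\eps<\frac12$ and $\max\{\eps,2/b\}<T-4\sqrt\eps$, which holds eventually in both.

\subsection{The state of a slot}
Call each unit of capacity a \emph{slot}. A slot holds at most one online node. It has an independent \emph{seed} $\theta$, uniform on $[0,T)$, a \emph{counter} $N$ and a \emph{liability} $\mu$. The slots of an offline node share a deterministic \emph{pointer} $z$ and a deterministic \emph{account} $\beta$. Initially $N=\mu=z=\beta=0$. The \emph{offset} of a slot is
\[
P=\theta+TN-z .
\]
One can think of $\theta,\theta+T,\theta+2T,\dots$ as scheduled reassignment times, of which the first $N$ have been used.

The unused times are described by the measure $\nu=T\sum_{k\ge0}\mathrm{law}(P+kT)$. Initially $\nu$ is Lebesgue measure on $[0,\infty)$. The operations below keep it supported on a half-line, with density in $(0,1]$. Define $Q(r)$ by $\nu((-\infty,Q(r)])=r$. The \emph{rank} of a slot is the number $r$ with $Q(r)=P$. Finally, put
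\[
D(r)=r-Q(r),\qquad J=\int_0^\infty D(r)^2\,dr,\qquad R=\big(\E[(\mu e^{-P})^q]\big)^{1/q}.
\]
We call $D$ the \emph{lateness}. An offline node can perform two operations on its slots. Primes on $\nu,D,J,R,\beta$ denote values after an operation.

\hdr{Steps.} A \emph{step of length $u\in(0,2/b)$ at value $v$} uses the window and the hazard function
\[
\sigma=\max\{u,\sqrt{\eps u}\},\qquad
h(r)=\begin{cases}1& r\le\eps u^2,\\[2pt] \bar h:=\dfrac{u-\eps u^2}{\sigma-\eps u^2}&\eps u^2<r\le\sigma,\\[6pt] 0& r>\sigma.\end{cases}
\]
The function $h$ is nonincreasing, $\int h=u$, and $\bar h\le u/\sigma$. Given the entire past, a slot of rank $r$ is \emph{selected} with probability $H=h(r)$. A selected slot increases $N$ by one and sets $\mu=e^Tv$. Then $z$ increases by $u$. A step of length $0$ does nothing.

\hdr{Skips.} In a \emph{skip of length $t\ge0$}, each slot increases $N$ until $P>Q(t)$. Then $z$ increases by $t$. Liabilities and assignments are untouched.

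\medskip
The effect of either operation on the law of $(\theta,N,\mu)$ does not depend on how the selections of different slots are correlated. So this law, which is the same for all slots of a node, is determined by the node's own operations.

\begin{lemma}[Lateness]\label{lem:late}
At all times $D$ is nonincreasing and
\[
0\le D(r)\le\Lambda(r):=4\big(\sqrt\eps-(\eps r)^{1/4}\big)^+ .
\]
A step selects each slot with probability $x:=u/T$. A skip does not increase $J$, and a step with $u\ge\eps$ makes $J'=0$. A step with $u<\eps$ satisfies
\begin{equation}\label{eq:J}
J'-J\le-\tfrac34I+5\eps u^2,\qquad uJ\le\eps I,\qquad\text{where } I=\int_0^\sigma hD^2\,dr .
\end{equation}
\end{lemma}
\begin{proof}
The lateness is nonincreasing because $\nu$ has density at most $1$. We prove the bounds on $D$ by induction. A skip gives $D'(r)=D(r+t)$, which preserves the bounds and does not increase $J$.

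Consider a step. By induction $P\ge-4\sqrt\eps$, so $\nu$ equals $T\cdot\mathrm{law}(P)$ below $T-4\sqrt\eps$. This range contains the window, since $Q(\sigma)\le\sigma$. Hence, for any bounded $g$,
\begin{equation}\label{eq:rank}
\E[Hg(P)]=\frac1T\int_0^\sigma h(r)\,g(r-D(r))\,dr ,
\end{equation}
and in particular $\E H=x$. A selection deletes the point $P$ from the set $\{P+kT:k\ge0\}$. So $\nu$ is thinned by the factor $1-h$ and then shifted by $-u$. With $G(r)=\int_0^rh$, every rank $r$ with $h(r)<1$ satisfies
\[
D'(r-G(r))=D(r)+u-G(r).
\]
Thus $D'\ge0$. If $r\ge\sigma$, then $G(r)=u$ and the upper bound is preserved. If $u\ge\eps$, only such ranks survive, and $D'=0$ because $\Lambda$ vanishes on $[\eps,\infty)$.

Now let $u<\eps$ and $\eps u^2<r<\sigma$. Then $r<\eps$ and $\sigma=\sqrt{\eps u}\le(\eps r)^{1/4}$. Concavity of $G$ gives $u\le G(r)\sigma/r$. Therefore
\[
u-G(r)\le G(r)\,\eps^{1/4}r^{-3/4}\le\Lambda(r-G(r))-\Lambda(r),
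\]
and the upper bound is again preserved.

It remains to prove \eqref{eq:J}. Since $h$ and $D^2$ are nonincreasing, Chebyshev's integral inequality gives $\frac u\sigma\int_0^\sigma D^2\le I$. Changing variables and using $2uD\le\frac u{4\sigma}D^2+4u\sigma$, we get
\[
J'=\int_0^\infty(1-h)(D+u-G)^2\le J-I+\int_0^\sigma(2uD+u^2)\le J-\tfrac34I+5u\sigma^2 ,
\]
and $\sigma^2=\eps u$. Finally, $D$ is nonincreasing and vanishes beyond $\eps\ge\sigma$. So $J\le\frac\eps\sigma\int_0^\sigma D^2\le\frac\eps uI$.
\end{proof}

\subsection{The account}
For a step of length $u$, define, using the state before the step,
\[
A=\E[He^{-qP}],\qquad B=\E[He^{q'P}],\qquad Z=\E[H(\mu e^{-P})^q],\qquad C=\E[H\mu].
\]
Here $C$ is the expected liability that the step replaces. H\"older's inequality and Lemma~\ref{lem:late} give
\begin{equation}\label{eq:holder}
C\le Z^{1/q}B^{1/q'},\qquad A\le(1+o(1))\,x,\qquad B\le e^{q'\sigma}x .
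\end{equation}
A selected slot ends the step with $\mu e^{-P}$ equal to $e^uv$ times its old $e^{-P}$. So $R'^q=e^{qu}(R^q-Z+v^qA)$. We update the account by
\begin{equation}\label{eq:account}
\beta'=\max\Big\{\beta,\ e^u\big(\beta^q-Z+v^qA\big)^{1/q}\Big\}.
\end{equation}
This preserves the invariant $R\le\beta$. It is continuous in $u$, because $h$ varies continuously in $L^1$. Skips do not change the account.

The value of $R$ after a skip of length $t$ is continuous in $t$. It is $T$-periodic for large $t$, because the new offset is then $P-t$ reduced modulo $T$. So some skip minimizes $R$, and we call it a \emph{best skip}. A best skip preserves $R\le\beta$. Skip lengths add under composition, so after a best skip no further skip decreases $R$.

\begin{lemma}\label{lem:front}
A step made directly after a best skip has $C\le\gamma e^\sigma x\beta$, where $\gamma=\big(qT/(1-e^{-qT})\big)^{1/q}$. In (A) this bound is $O(\sqrt T)\,x\beta$. In (B) we have $\gamma e^\sigma\to T/(1-e^{-T})<1+T$.
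\end{lemma}
\begin{proof}
For $t\le\sigma$, let $Z_t$ be the contribution to $R^q$ of the event that the rank is at most $t$. A further skip of length $t$ would turn $R^q$ into $e^{qt}(R^q-(1-e^{-qT})Z_t)$, which is at least $R^q$. Hence $Z_t\le qt\beta^q/(1-e^{-qT})$. Since $Z=(1-\bar h)Z_{\eps u^2}+\bar hZ_\sigma$, we get $Z\le qu\beta^q/(1-e^{-qT})=\gamma^qx\beta^q$. Now apply \eqref{eq:holder}.
\end{proof}

\subsection{Algorithm description}
\begin{algorithm}[Scheduled windows]\label{alg:main}
When $i$ arrives:
\begin{enumerate}[itemsep=2pt]
\item Every offline node performs a best skip. Call $j$ \emph{small} if $\beta_j<v_{ij}\le K\beta_j$, and \emph{big} if $v_{ij}>K\beta_j$. Let $j^*$ be a big node that maximizes $v_{ij}-\beta_j$, and let $\alpha_0$ be this maximum. If there is no big node, let $\alpha_0=0$.
\item For small $j$, let $d_j(\pi)=v_{ij}-\beta_j'$, where $\beta_j'$ is given by \eqref{eq:account} for a step of length $T\pi/(\eta s_j)$ at value $v_{ij}$. Apply Lemma~\ref{lem:fill}, call the level $\alpha_i$, and set $x_j=\pi_j/(\eta s_j)$.
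\item If $\alpha_i=\alpha_0>0$, choose $x_{j^*}$ so that $\sum_js_jx_j=\rho$. All remaining nodes get $x_j=0$.
\item Each node $j$ makes a step of length $Tx_j$ at value $v_{ij}$ and updates its account. The selections are made jointly, as follows.
\begin{enumerate}[nosep]
\item A slot of rank at most $\eps u^2$ is selected outright. A slot of rank in $(\eps u^2,\sigma]$ \emph{requests} $a=\bar h$. Other slots request nothing.
\item Take the slots in a fixed order of nondecreasing $\bar h$. Lay their requests end to end as intervals, starting at $0$. Let $c$ be the length of the part of a slot's interval that lies in $[0,1)$.
\item Draw a uniform point of $[0,1)$. If a slot's interval contains it, that slot is selected and \emph{receives} $i$. Its old assignment is cancelled.
\item Every other requesting slot is selected independently with probability $(a-c)/(1-c)$, but does not receive $i$.
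\end{enumerate}
\end{enumerate}
\end{algorithm}
A requesting slot is selected with probability $c+(a-c)=a$, as a step requires. All the numbers $x_j,\alpha_i,\beta_j$ are deterministic. We always have $\sum_js_jx_j\le\rho$, so step lengths are below $2/b$.

\subsection{Contention between slots}
\begin{lemma}[Negative dependence]\label{lem:neg}
For each slot $k$, let $F_k(\theta,N)\ge0$ be bounded and nonincreasing in $N$. At all times,
\[
\E\prod_kF_k(\theta_k,N_k)\le\prod_k\E F_k(\theta_k,N_k).
\]
\end{lemma}
\begin{proof}
Initially the slots are independent. A skip replaces $N$ by a nondecreasing function of $N$ that depends only on $\theta$, so it preserves the claim.

Consider the steps of one round and condition on the past. Let $W_k$ indicate that slot $k$ receives $i$. After averaging over the independent coins in 4(d), the new value of $F_k$ has the form $m_k-n_kW_k$ with $0\le n_k\le m_k$. At most one $W_k$ is nonzero, and $1-\sum y_k\le\prod(1-y_k)$ for $y_k\in[0,1]$. Therefore
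\[
\E\prod_k(m_k-n_kW_k)\le\prod_k(m_k-n_k\E W_k)=\prod_k\tilde F_k(\theta_k,N_k).
\]
Here $\tilde F_k(\theta,N)=(1-H)F_k(\theta,N)+HF_k(\theta,N+1)$, where $H$ is the hazard at offset $\theta+TN-z$. This function is nonincreasing in $N$, since
\[
\tilde F_k(\theta,N)\ge F_k(\theta,N+1)\ge\tilde F_k(\theta,N+1).
\]
Its expectation before the round equals that of $F_k$ after the round. Apply the induction hypothesis to the functions $\tilde F_k$.
\end{proof}

\begin{lemma}\label{lem:receive}
A slot that makes a step of length $u$ receives $i$ with probability at least $(1-\delta)x$, where $\delta=o(u)$.
\end{lemma}
\begin{proof}
The slot's expected request is $(1-\eps u)x$. We bound the expected part $a-c$ that falls beyond $1$.

Let $Y_k$ indicate that slot $k$ lies in its window. This indicator is nonincreasing in $N_k$, and $\bar h_k\E Y_k\le x_k$. Write $Y$ and $\bar h$ for our slot, put $\ell=1/\bar h$, and let $S=\sum\bar h_kY_k$ over the slots that precede it. For any $t>0$,
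\[
a-c\le Y(S+\bar h-1)^+=\bar hY\big(\ell S-(\ell-1)\big)^+\le\bar hY\,\frac{e^{-t(\ell-1)}}t\big(e^{t\ell S}-1\big).
\]
The preceding slots have $\ell\bar h_k\le1$, and $e^{ty}\le1+(e^t-1)y$ for $y\in[0,1]$. So Lemma~\ref{lem:neg} gives $\E[Ye^{t\ell S}]\le e^m\,\E Y$, where $m=(e^t-1)\rho\ell$.

Choose $t=\min\{1,\ln(1/\rho)\}$ and put $\chi=t-(e^t-1)\rho$, which is positive. Using $e^m-1\le me^m$ and $e^t(e^t-1)/t<5$, we obtain
\[
\E[a-c]\le5\rho\,\ell\,e^{-\chi\ell}x .
\]
Since $\ell\ge\sigma/u\ge\sqrt{\eps/u}$, we have $1/u\le\ell^2/\eps$. So we can take $\delta$ with
\[
\delta/u\le\eps+5\rho\,\ell^3e^{-\chi\ell}/\eps .
\]
In (A), $\chi\to1$ and $\rho/\eps\to0$. In (B), $\chi$ is a constant, $1/\eps=O(b^{1/4})$, and $\ell\ge\sqrt{\eps b/2}=\Omega(b^{3/8})$. In both limits the bound tends to $0$.
\end{proof}

\subsection{Accounting for one step}
Define the \emph{booked profit} of a slot in a round, and its \emph{potential}, by
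\[
\Pi=(1+T)\,v\,\Pr[\text{the slot receives }i]-C,\qquad \Phi=\beta\Big(1+\frac{8q'}TJ\Big).
\]
In a step, $\Phi'-\Phi=\beta'-\beta+\Theta$, where $\Theta=\frac{8q'}T(\beta'J'-\beta J)$. The next two lemmas hold sufficiently far in either limit.

\begin{lemma}[Small nodes]\label{lem:small}
A step of a small node satisfies $\Pi-(\Phi'-\Phi)\ge\eta x(v-\beta')$.
\end{lemma}
\begin{proof}
Scale so that $\beta=1$; then $1<v\le K$. Put $\omega=\eta/T\in(\frac34,1)$, $\lambda=1-\omega u\ge0$ and $\kappa=\lambda e^u$. By Lemma~\ref{lem:receive}, it suffices to show that
\[
\Xi:=gv+1-C-\lambda\beta'-\Theta\ge0,
\]
where
\[
g=\big((1+T)(1-\delta)-\eta\big)x=x+(1-\omega)u-o(u^2)>0 .
\]
The surplus that pays for all errors is
\begin{equation}\label{eq:surplus}
1+(1-\omega)u-\kappa=\sum_{k\ge2}(\omega k-1)\frac{u^k}{k!}\ge\frac{u^2}4 .
\end{equation}
From \eqref{eq:account} and the concavity of $y\mapsto y^{1/q}$,
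\begin{equation}\label{eq:tangent}
\beta'\le\max\Big\{1,\ e^u\Big(1+\frac{v^qA-Z}q\Big)\Big\}=1+O(u).
\end{equation}

\emph{Case I: $u\ge\eps$.} This occurs only in (A), where $\eps=T^{-1/4}$. We have $\Theta\le0$ because $J'=0$. Both $C=O(u/\sqrt T)$ and $v^qA=O(u/T)$ are $o(u^2)$. So $\lambda\beta'\le\kappa+o(u^2)$, and \eqref{eq:surplus} gives $\Xi\ge u^2/4-o(u^2)$.

\emph{Case II: $u<\eps$.} By \eqref{eq:J} and \eqref{eq:tangent},
\[
\beta'J'-J=\beta'(J'-J)+(\beta'-1)J\le-\big(\tfrac34-O(\eps)\big)I+O(\eps u^2).
\]
Since $q'\eps\to0$, it follows that
\begin{equation}\label{eq:theta}
\Theta\le-\frac{4q'}TI+o(u^2).
\end{equation}
If $\beta'=1$, then $\Xi\ge(1+T)x-C-o(u^2)$. By Lemma~\ref{lem:front} this is $\Omega(u)$, and we are done.

Suppose that $\beta'>1$. By \eqref{eq:holder} and Young's inequality, $C\le\kappa Z/q+\kappa^{-q'/q}B/q'$. Combining this with \eqref{eq:tangent} eliminates $Z$:
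\begin{equation}\label{eq:young}
C+\lambda\beta'\le\kappa+\E\Big[H\Big(\frac{e^{-qX}}q+\frac{e^{q'X}}{q'}\Big)\Big]+\kappa AK^{q-1}(v-1),
\qquad X=P-\frac{\ln\kappa}q .
\end{equation}
We have $|\ln\kappa|\le u\le\sigma$. So a slot of rank $r\le\sigma$ has $|X|\le D(r)+2\sigma$, and hence $q'|X|=o(1)$. Apply $e^y\le1+y+y^2$, valid for $|y|\le1$, to both exponentials. The terms linear in $X$ cancel, and $q+q'\le2q'$. By \eqref{eq:rank}, the expectation in \eqref{eq:young} is at most
\[
x+\frac{2q'}T\big(2I+8u\sigma^2\big)=x+\frac{4q'}TI+o(u^2).
\]
The last term of \eqref{eq:young} is at most $g(v-1)$. Indeed, in (A) we have $g/x\to\infty$ and $\kappa AK^{q-1}/x=O(1)$. In (B) we have $g/x\to1+\frac{T-1}4$ and $\kappa AK^{q-1}/x\le1+o(1)$.

Together with \eqref{eq:theta} and \eqref{eq:surplus}, this gives
\[
\Xi\ge g+1-\kappa-x-o(u^2)\ge u^2/4-o(u^2).\qedhere
\]
\end{proof}

\begin{lemma}[Big nodes]\label{lem:big}
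A step of $j^*$ satisfies $\Pi-(\Phi'-\Phi)\ge\eta xv$.
\end{lemma}
\begin{proof}
Here $\beta<v/K$ and $\rho-1/\eta\le s_{j^*}x\le\rho$. Subadditivity of $y\mapsto y^{1/q}$ gives
\[
\beta'-\beta\le(e^u-1)\beta+e^uvA^{1/q}.
\]

In (A) we have $\frac23-o(1)\le u<2$, so $J'=0$ and $\Theta\le0$. Also $A^{1/2}=o(1)$, $C=o(v)$, $e^u-1\le3.2u$ and $K\ge20$. Hence $\Pi-(\Phi'-\Phi)\ge(0.84-o(1))uv$, whereas $\eta x=(\frac34+o(1))u$.

In (B), $x$ is of order $1/b$. The choice of $q$ gives $x^{1/q}=(1+o(1))x$, and so
\[
\beta'-\beta\le Tx\beta+(1+o(1))xv .
\]
Lemma~\ref{lem:front} gives $C\le(1+T)x\beta$. Lemma~\ref{lem:late} gives $J'-J\le5\eps u^2$ and $J\le16\eps^2$, so $\Theta\le o(xv)$. Therefore
\[
\Pi-(\Phi'-\Phi)\ge\Big(T-\frac{1+2T}K-o(1)\Big)xv .
\]
This suffices, because $(1+2T)/K\le\frac3{20}(T-1)$ and $T-\eta=\frac14(T-1)$.
\end{proof}

\subsection{Optimal competitive ratio}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
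Take $T$ large enough in (A), or $b$ large enough in (B), for Lemmas~\ref{lem:small} and~\ref{lem:big} to hold. Limit (A) provides $f_0$, and limit (B) provides $b_0(f)$. We verify \eqref{eq:dual} with $\Gamma=1+T$, using the levels $\alpha_i$ and the final accounts $\beta_j$.

[\emph{Step i}] \emph{Dual feasibility.} After round $i$, every node has $v_{ij}-\beta_j\le\alpha_i$. For small nodes this is Lemma~\ref{lem:fill}. For big nodes it follows from $\alpha_i\ge\alpha_0$. The remaining nodes have $v_{ij}\le\beta_j$. Accounts never decrease, so the inequality persists.

[\emph{Step ii}] \emph{Profit against the dual objective.} Suppose a slot receives an online node of value $v$ and later cancels it. The slot is selected again no later than the cancellation. At the first such selection its liability is still $e^Tv$, which is the cost of the cancellation. Different cancellations are charged to different selections in this way. So the expected profit is at least the total booked profit.

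Fix round $i$. A small node with $x_j>0$ has $v_{ij}-\beta_j'=\alpha_i$. If $j^*$ makes a step, then $v_{ij^*}\ge\alpha_i$. Skips do not increase $\Phi$. By Lemmas~\ref{lem:small} and~\ref{lem:big}, the booked profit of the round is at least the increase of $\sum_js_j\Phi_j$ plus
\[
\eta\,\alpha_i\sum_js_jx_j .
\]
This last quantity is at least $\alpha_i$. Indeed, the sum equals $1/\eta$ if $\alpha_i>\alpha_0$, and it equals $\rho>1/\eta$ if $\alpha_i=\alpha_0>0$. Summing over the rounds, and using $\Phi_j\ge\beta_j$ at the end, proves \eqref{eq:dual}.
\end{proof}

\section{Competitive Ratio Lower Bound}
Ekbatani, Feng and Niazadeh \cite{EFN} prove that no fractional online algorithm has a ratio below $\Ggen(f)$. For $f\ge\frac{e-2}2$ their instance, which goes back to \cite{AK}, has a single offline node.

Take a randomized integral algorithm for capacity $b$, and feed it $b$ copies of each online node. Its expected allocations and cancellations, divided by $b$, define a fractional algorithm for unit capacity with no larger ratio. So the lower bound holds for every capacity. This completes the proof of Theorem~\ref{thm:exact}.

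\section{Conclusion and Future Directions}
For $f>\frac{e-2}2$, integrality costs nothing beyond a finite capacity, and for large $f$ it costs nothing at all. For every $f$ it costs less than $0.57$ in the ratio.

\hdr{Future directions.} The main open problem is to reach $\Ggen(f)$ with unit capacities for every $f$. Algorithm~\ref{alg:main} relies on leaving part of each online node unused. At $f=\frac{e-2}2$ its load $\rho$ reaches $1$, so the small buyback regime needs a different way of resolving contention. A more modest goal is to bring $f_0$ down to a practical value. We have also not analyzed the running time of Algorithm~\ref{alg:main}.

\appendix
\section{Further Related Work}\label{app:related}

\paragraph{Online matching with free disposal.} For $f=0$, a $1-1/e$ fraction of $\OPT$ is attainable in the limit of large capacities \cite{FKMMP,DHKMY}. With unit capacities, Fahrbach et al.\ \cite{FHTZ} were the first to exceed $\frac12$. The guarantee rose to $0.519$ \cite{Gao}, then to $0.5368$ \cite{BC}, and then to $0.556$ \cite{FH,HPYZ}. Farhadi and Hajiaghayi \cite{FH} have announced $0.6$, which is the figure we compare against.

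\paragraph{From free disposal to buyback.} The rounding of \cite{AK} turns a free-disposal algorithm with ratio $\Gamma$ into a buyback algorithm with ratio $\Gamma\cdot\Gsin(f)$. We do not regard this as new, but include the argument because we use it as a baseline. Let $\lambda>1+f$. Round each weight $w$ down to $\tilde w\in\{\lambda^{k+\theta}:k\in\mathbb Z\}$, with $\theta$ uniform on $[0,1]$, so that $\E\tilde w=w(1-1/\lambda)/\ln\lambda$. Simulate the free-disposal algorithm on the rounded weights. Whenever it strictly improves a node, make the real assignment with probability $\tilde w/w$. The earlier improvements at a node sum to at most $1/(\lambda-1)$ times the last one. So the ratio is at most $\Gamma\lambda\ln\lambda/(\lambda-1-f)$, which equals $\Gamma\cdot\Gsin(f)$ for the best $\lambda$. This already gives a ratio below $2$ for very small $f>0$.

\paragraph{Fractional versus integral guarantees.} Online fractional matchings cannot in general be rounded without loss \cite{BNW}. The optimal fractional ratio is nevertheless attained integrally for unweighted matching \cite{KVV} and for reusable resources with a common deterministic duration \cite{Cheng}. It is not attained for budgeted allocation \cite{PZ}.

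\paragraph{Origins of the techniques.} The dual variable of Algorithm~\ref{alg:ind} has the form used in \cite{DHKMY,EFN}, with a different penalty function. Accepting below a threshold in one's own state distribution recalls \cite{Alaei}. Water-filling on the deficit left after a round appears in the correlated selection literature, for example in \cite{FH}.

The periodic schedule with a random phase comes from the single-resource algorithms of \cite{AK,EFN}. Product bounds in the spirit of Lemma~\ref{lem:neg} appear in \cite{Gao}, and negative association is central to \cite{BC,HPYZ}. That well-spread fractional matchings can be rounded with little loss is shown in \cite{BSVW}. We have not seen the $L^q$ account, or its use to pay for a rounding loss exactly, in earlier work.

\end{document}
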